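\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb H}
\newcommand{\CI}{\mathbb C_I}
\newcommand{\SR}{\mathcal{SR}(\mathbb H)}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\title{\Large\bf Slice Regular Composition Operators on Quaternionic Fock Spaces via a Two-Point Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{center}
\begin{minipage}{14cm}\small
\noindent{\bf Abstract}\quad
We give a short proof of the theorems of Lin, Lu and Zu which describe bounded and compact slice regular composition operators between quaternionic Fock spaces, for all $0<p,q<\infty$ and arbitrary entire symbols, by testing on reproducing kernels. The proof rests on an elementary estimate for functionals supported at two points, which stays uniform when the points collide. It needs no eigenvalue branches, no case distinction on the symbol and no Carleson measure theorem, and its constants depend only on $\alpha,p,q$. The same argument covers weighted composition operators and Volterra-type products. The accompanying spectral rigidity theorem is reduced to Liouville's theorem.
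\end{minipage}
\end{center}

\section{Introduction}

Much of the theory of composition operators $f\mapsto f\circ\varphi$ asks how boundedness and compactness can be read off from $\varphi$. On the complex Fock space, Carswell, MacCluer and Schuster \cite{CMS} showed that only affine symbols give bounded operators. For weighted composition operators, Ueki \cite{Ueki} gave criteria in terms of the images of the normalized reproducing kernels.

In the quaternionic setting, ordinary composition does not preserve slice regularity. Ren and Wang \cite{RW} studied the substitute
\[
C_\psi^\bullet f=f\bullet\psi:=\sum_{n\ge0}\psi^{\star n}a_n,
\qquad f(\xi)=\sum_{n\ge0}\xi^na_n,
\]
where $\star$ is the regular product and $f,\psi$ belong to the class $\SR$ of entire slice regular functions. If $\psi$ maps a complex slice into itself, this is ordinary composition on that slice. Weighted operators on the quaternionic Fock space were considered by Lian and Liang \cite{LL}. Recently, Lin, Lu and Zu \cite{LLZ} treated arbitrary symbols and all exponents. Our aim is to give a simpler proof of their results, which we now recall.

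Fix $\alpha>0$. For $I$ in the sphere $\mathbb S$ of imaginary units, let $\CI=\mathbb R+\mathbb RI$, with area measure $m$. Let $F^p_\alpha(\HH)$ be the quaternionic Fock space and $k_w$ its normalized kernel (see Section~\ref{sec:prelim}). Put
\[
\mathcal B_{\psi,I}(w):=\int_{\CI}|(k_w\bullet\psi)(z)|^q\,\ee^{-\frac{\alpha q}2|z|^2}\dd m(z),
\qquad w\in\CI .
\]

\begin{theorem}[\cite{LLZ}]\label{thm:A}
Let $0<p\le q<\infty$, $\psi\in\SR$ and $I\in\mathbb S$, and consider $C_\psi^\bullet:F^p_\alpha(\HH)\to F^q_\alpha(\HH)$.
\begin{enumerate}[\upshape(i)]
\item $C_\psi^\bullet$ is bounded exactly when $\mathcal B_{\psi,I}$ is bounded, and $\|C_\psi^\bullet\|^q\approx\sup_{\CI}\mathcal B_{\psi,I}$.
\item $C_\psi^\bullet$ is compact exactly when $\mathcal B_{\psi,I}(w)\to0$ as $|w|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{LLZ}]\label{thm:B}
Let $0<q<p<\infty$, $s=p/(p-q)$, $\psi\in\SR$ and $I\in\mathbb S$. For $C_\psi^\bullet:F^p_\alpha(\HH)\to F^q_\alpha(\HH)$, boundedness and compactness are each equivalent to $\mathcal B_{\psi,I}\in L^s(\CI,m)$, and $\|C_\psi^\bullet\|^q\approx\|\mathcal B_{\psi,I}\|_{L^s}$.
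\end{theorem}

As $I$ is arbitrary, each of these conditions holds on all slices once it holds on one.

The third result concerns the symbol. Take $J\in\mathbb S$ with $J\perp I$, and write $\psi=P+QJ$ on $\CI$, with $P,Q:\CI\to\CI$ entire. With $P^\#(z):=\overline{P(\bar z)}$, set
\begin{equation}\label{eq:Psi}
\Psi:=\begin{pmatrix}P&Q\\-Q^\#&P^\#\end{pmatrix},\qquad
\tau:=\operatorname{tr}\Psi,\qquad \delta:=\det\Psi,\qquad \Delta:=\tau^2-4\delta .
\end{equation}

\begin{theorem}[\cite{LLZ}]\label{thm:C}
Let $0<p,q<\infty$ and $Q\not\equiv0$. Assume that $\mathcal B_{\psi,I}$ is bounded, or that $q<p$ and $\mathcal B_{\psi,I}\in L^{p/(p-q)}(\CI,m)$.
\begin{enumerate}[\upshape(i)]
\item $\Delta(z)=d_2z^2+d_1z+d_0$ with real coefficients, and $d_2<0$ unless $\Delta$ is a nonzero constant.
\item $\tau(z)=t_1z+t_0$ with real coefficients.
\item A nonconstant $\Delta$ has a holomorphic square root $\rho$ on an unbounded, simply connected, conjugation-invariant region, on which
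\[
\lambda_\pm:=\tfrac12(\tau\pm\rho)=a_\pm z+b_\pm+O(1/z)\qquad(z\to\infty)
\]
with $a_\pm,b_\pm\in\CI$ and $0<|a_+|=|a_-|\le1$.
\item A zero-free $\Delta$ is constant, and the eigenvalues of $\Psi(z)$ are then $az+b_\pm$ with $a,b_\pm\in\CI$ and $|a|\le1$.
\end{enumerate}
\end{theorem}

In \cite{LLZ}, Theorem~\ref{thm:C} is proved first, by means of Jensen's formula. It is used to cut the slice into regions carrying separated holomorphic eigenvalue branches and a neighborhood of the zeros of $\Delta$. Fock--Carleson theorems are then applied to the pull-back measures of the branches. Slice-preserving symbols, constant branches and degenerate weights each require their own argument.

We work instead at one point $z$ at a time. Since $\psi$ satisfies a quadratic equation with central coefficients, the value $(f\bullet\psi)(z)$ is built from two functionals, each supported at two points. An estimate for such functionals (Lemma~\ref{lem:two}) gives
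\begin{equation}\label{eq:intro}
|(f\bullet\psi)(z)|^q\lesssim\int_{\Omega(z)}f^*(w)^q\,|(k_w\bullet\psi)(z)|^q\dd m(w),
\end{equation}
where $\Omega(z)$ is a union of four unit disks and $f^*$ is a local maximal function. The constant does not depend on $z$ or $\psi$. Hence \eqref{eq:intro} can be integrated in $z$ without knowing where the disks lie.

The closest earlier techniques come from the study of sums and differences of complex weighted composition operators. Treating near and distant pairs of points separately is customary there; see Moorhouse \cite{Moor} and Choe, Choi, Koo and Yang \cite{CCKY}, who allow nonholomorphic weights on Bergman spaces. On Fock spaces, differences were handled by Tien and Khoi \cite{TK}, through a lower bound for a sum of two kernels, and by Yang \cite{Yang}. Finite sums were handled by Lin, Lu, Yang and Zu \cite{LLYZ} and by Cho, Choe, Koo and Tien \cite{CCKT}. For distant points we use the same test function as \cite[Lemma~3.1]{LLYZ}, a kernel times a Lagrange factor. Cauchy and submean estimates in the kernel parameter also appear in \cite{CCKT}, where kernel testing is obtained after the symbols have been shown to be affine. The use of random signs for $q<p$ goes back to Luecking \cite{Lue}, and the matrix $\Psi$ is taken from \cite{LLZ}.

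What the present paper adds is the following.
\begin{enumerate}
\item Theorems~\ref{thm:A} and~\ref{thm:B} are derived from \eqref{eq:intro} by a self-contained argument that does not use Theorem~\ref{thm:C}.
\item The argument allows any slice regular weight and any $\sigma$-finite target measure (Theorem~\ref{thm:general}). The weighted and Volterra-type criteria of \cite{LLZ} become special cases.
\item Theorem~\ref{thm:C} is derived from the single bound $|\lambda|^2\le|z|^2+C$ for the eigenvalues $\lambda$ of $\Psi(z)$.
\end{enumerate}

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:main} proves the three theorems, and Section~\ref{sec:app} gives the applications. The constants implicit in $\lesssim$ and $\approx$ depend on $\alpha,p,q$ only. Operator norms are also used for quasi-normed spaces, and the norm of an unbounded operator is $\infty$.

\section{Preliminaries}\label{sec:prelim}

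\subsection{Quaternions and slice regular functions}

We refer to \cite{GSS} for the basic theory. The class $\SR$ consists of the everywhere convergent series $f(\xi)=\sum_n\xi^na_n$ with $a_n\in\HH$. From now on $I,J\in\mathbb S$ are fixed, with $J\perp I$. We have $\HH=\CI\oplus\CI J$, and
\[
Jx=\bar xJ,\qquad |x+yJ|^2=|x+Jy|^2=|x|^2+|y|^2\qquad(x,y\in\CI).
\]
Writing $a_n=F_n+G_nJ$ gives the splitting $f=F+GJ$ on $\CI$, where $F=\sum_nF_nz^n$ and $G=\sum_nG_nz^n$ are entire $\CI$-valued functions. Every such pair $F,G$ comes from exactly one $f\in\SR$. The open disk in $\CI$ with center $w$ and radius $r$ is denoted by $D(w,r)$.

\subsection{Quaternionic Fock spaces}

For a function $f$ defined on $\CI$, set
\[
\widetilde f(z):=|f(z)|\,\ee^{-\frac\alpha2|z|^2},\qquad
f^*(w):=\sup_{z\in\CI,\ |z-w|\le3}\widetilde f(z).
\]
The space $F^p_\alpha(\HH)$ consists of the $f\in\SR$ for which
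\[
\|f\|_p^p:=\frac{\alpha p}{2\pi}\int_{\CI}\widetilde f^{\,p}\dd m<\infty;
\]
see \cite{ACSS}. The representation formula gives $|f(x+yI')|\le|f(x+yI)|+|f(x-yI)|$ for $x,y\in\mathbb R$ and $I'\in\mathbb S$. So a change of slice alters $\|f\|_p$ by at most a factor depending on $p$.

For $w\in\CI$, the normalized kernel is $k_w(\xi)=\ee^{-\alpha|w|^2/2}\sum_n\xi^n(\alpha\bar w)^n/n!$. On $\CI$ it is $\CI$-valued and zero-free, and
\begin{equation}\label{eq:kernel}
k_w(z)=\ee^{\alpha z\bar w-\frac\alpha2|w|^2},\qquad
\widetilde{k_w}(z)=\ee^{-\frac\alpha2|z-w|^2},\qquad
\Big|\frac{F(z)}{k_w(z)}\Big|=\widetilde F(z)\,\ee^{\frac\alpha2|z-w|^2}.
\end{equation}
In particular, $\|k_w\|_p=1$. The next estimate is standard; compare \cite[Lemma~2.32]{Zhu}.

\begin{lemma}\label{lem:max}
If $f\in F^p_\alpha(\HH)$ and $p\le r\le\infty$, then $\|f^*\|_{L^r(m)}\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
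The functions $|F/k_z|^p$ and $|G/k_z|^p$ are subharmonic. By \eqref{eq:kernel}, their submean inequalities give $\widetilde f(z)^p\lesssim\int_{D(z,1)}\widetilde f^{\,p}\dd m$. Hence $f^*(w)^p\lesssim\int_{D(w,4)}\widetilde f^{\,p}\dd m$. This proves the case $r=\infty$ and, after integration in $w$, the case $r=p$. The remaining cases follow from these two.
\end{proof}

Thus norm convergence implies locally uniform convergence on $\CI$, and $F^p_\alpha(\HH)$ is complete.

\subsection{The $\star$-product and slice regular composition}

The product $f\star g$ is obtained by convolving the coefficient sequences of $f$ and $g$. The norms $M_R(f):=\sum_n|a_n|R^n$ are submultiplicative for $\star$. Therefore, for $u,\psi,f\in\SR$, the series
\begin{equation}\label{eq:W}
W_{(u,\psi)}f:=u\star(f\bullet\psi)=\sum_{n\ge0}(u\star\psi^{\star n})\,a_n
\end{equation}
converges in every $M_R$. It defines a right linear operator on $\SR$, and $C_\psi^\bullet=W_{(1,\psi)}$.

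Let $\psi^c$ be obtained from $\psi$ by conjugating its coefficients. The series $\psi+\psi^c$ and $\psi^c\star\psi$ have real coefficients. On $\mathbb R$ they equal $2\operatorname{Re}\psi$ and $|\psi|^2$, as do the functions $\tau$ and $\delta$ of \eqref{eq:Psi}. So they extend $\tau$ and $\delta$ from $\CI$ to $\HH$, and we denote them by the same letters. From the definitions,
\[
\psi^{\star2}=\tau\star\psi-\delta .
\]
A series with real coefficients is central for $\star$, and $\star$-multiplication by it is pointwise multiplication on the left. Consequently the quaternions $v_n(z):=(u\star\psi^{\star n})(z)$ satisfy
\begin{equation}\label{eq:rec}
v_{n+2}(z)=\tau(z)v_{n+1}(z)-\delta(z)v_n(z),\qquad z\in\CI,\ n\ge0 .
\end{equation}

\section{Slice Regular Composition Operators}\label{sec:main}

\subsection{The two-point estimate}

A \emph{two-point functional with nodes $\lambda,\mu\in\CI$} is a functional on entire $\CI$-valued functions of the form
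\[
\ell(F)=c_1F(\lambda)+c_2F(\mu)\quad\text{if }\lambda\ne\mu,
\qquad
\ell(F)=c_1F(\lambda)+c_2F'(\lambda)\quad\text{if }\lambda=\mu,
\]
with $c_1,c_2\in\CI$. In both cases $\ell$ annihilates all entire multiples of $(\zeta-\lambda)(\zeta-\mu)$, where $\zeta$ denotes the variable.

\begin{lemma}\label{lem:two}
Let $0<q<\infty$. For every two-point functional $\ell$ with nodes $\lambda,\mu$ and every entire $F$,
\[
|\ell(F)|^q\lesssim\int_{D(\lambda,1)\cup D(\mu,1)}F^*(w)^q\,|\ell(k_w)|^q\dd m(w).
\]
\end{lemma}

\begin{proof}
Put
\[
A_\lambda:=|\ell(k_\lambda)|+\big|\ell\big((\zeta-\lambda)k_\lambda\big)\big|,
\qquad
S_\lambda:=\max_{|\zeta-\lambda|\le2}\widetilde F(\zeta),
\]
and define $A_\mu,S_\mu$ likewise. Since $S_\lambda\le F^*(w)$ for $w\in D(\lambda,1)$, and similarly for $\mu$, it suffices to prove
\begin{equation}\label{eq:twoclaims}
|\ell(F)|\lesssim S_\lambda A_\lambda+S_\mu A_\mu,
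\qquad
A_\lambda^q\lesssim\int_{D(\lambda,1)}|\ell(k_w)|^q\dd m(w).
\end{equation}

Suppose that $|\lambda-\mu|>1$. Then
\[
|c_1|\,\ee^{\frac\alpha2|\lambda|^2}
=\Big|\ell\Big(\frac{\zeta-\mu}{\lambda-\mu}\,k_\lambda\Big)\Big|
=\Big|\ell(k_\lambda)+\frac{\ell((\zeta-\lambda)k_\lambda)}{\lambda-\mu}\Big|\le A_\lambda .
\]
So $|c_1F(\lambda)|\le S_\lambda A_\lambda$, and by symmetry $|c_2F(\mu)|\le S_\mu A_\mu$.

Suppose that $|\lambda-\mu|\le1$. Let $\phi=F/k_\lambda$ and $\phi_1=(\phi-\phi(\lambda))/(\zeta-\lambda)$. By \eqref{eq:kernel} and the maximum principle, these entire functions are both bounded by $\ee^{2\alpha}S_\lambda$ on $|\zeta-\lambda|\le2$. The function
\[
F-\phi(\lambda)k_\lambda-\phi_1(\mu)(\zeta-\lambda)k_\lambda
=(\zeta-\lambda)\big(\phi_1-\phi_1(\mu)\big)k_\lambda
\]
is annihilated by $\ell$. Hence $|\ell(F)|\le\ee^{2\alpha}S_\lambda A_\lambda$, and the first inequality in \eqref{eq:twoclaims} is proved.

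For the second, consider the entire function $h(t):=\ell(\ee^{\alpha t(\zeta-\lambda)}k_\lambda)$. We have $A_\lambda=|h(0)|+|h'(0)|/\alpha$. Moreover, $\ee^{\alpha t(\zeta-\lambda)}k_\lambda$ equals $k_{\lambda+\bar t}$ times a scalar of modulus $\ee^{\alpha|t|^2/2}$. Cauchy's estimate and the subharmonicity of $|h|^q$ now give
\[
A_\lambda^q\lesssim\max_{|t|\le1/2}|h(t)|^q
\lesssim\int_{|t|<1}|h(t)|^q\dd m(t)
\lesssim\int_{D(\lambda,1)}|\ell(k_w)|^q\dd m(w).\qedhere
\]
\end{proof}

\subsection{The pointwise estimate on a fixed slice}

Fix $u,\psi\in\SR$ and write $T:=W_{(u,\psi)}$. For $z\in\CI$, let $\lambda,\mu$ be the roots of $t^2-\tau(z)t+\delta(z)$ in $\CI$, in either order, and set
\[
\Omega(z):=D(\lambda,1)\cup D(\mu,1)\cup D(\bar\lambda,1)\cup D(\bar\mu,1).
\]
The set of roots varies continuously with $z$, so $\{(z,w):w\in\Omega(z)\}$ is open.

\begin{proposition}\label{prop:point}
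For $0<q<\infty$, $f\in\SR$ and $z\in\CI$,
\[
|Tf(z)|^q\lesssim\int_{\Omega(z)}f^*(w)^q\,|Tk_w(z)|^q\dd m(w).
\]
\end{proposition}

\begin{proof}
Write $v_n(z)=x_n+Jy_n$ with $x_n,y_n\in\CI$. Since $cJ=J\bar c$ for $c\in\CI$, the recurrence \eqref{eq:rec} splits into
\begin{equation}\label{eq:xy}
x_{n+2}=\tau(z)x_{n+1}-\delta(z)x_n,\qquad
y_{n+2}=\overline{\tau(z)}\,y_{n+1}-\overline{\delta(z)}\,y_n .
\end{equation}
Thus $(x_n)$ is a linear combination of $(\lambda^n)$ and $(\mu^n)$ if $\lambda\ne\mu$, and of $(\lambda^n)$ and $(n\lambda^{n-1})$ if $\lambda=\mu$. The same holds for $(y_n)$ with the conjugate roots. In other words,
\[
\ell_1(F):=\sum_nx_nF_n,\qquad \ell_2(F):=\sum_ny_nF_n
\]
are two-point functionals, with nodes $\lambda,\mu$ and $\bar\lambda,\bar\mu$ respectively. If $f=F+GJ$ on $\CI$, then \eqref{eq:W} gives
\[
Tf(z)=\ell_1(F)+\ell_1(G)J+J\ell_2(F)+J\ell_2(G)J .
\]
For $f=k_w$ we have $G=0$, so
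\begin{equation}\label{eq:orth}
|Tk_w(z)|^2=|\ell_1(k_w)|^2+|\ell_2(k_w)|^2 .
\end{equation}
Now apply Lemma~\ref{lem:two} to each of the four terms of $Tf(z)$, using $F^*,G^*\le f^*$ and $|\ell_j(k_w)|\le|Tk_w(z)|$.
\end{proof}

\subsection{Testing against an arbitrary measure}

Let $\nu$ be a $\sigma$-finite positive Borel measure on $\CI$, and let $L^q(\nu)$ be the corresponding space of $\HH$-valued functions. Put
\[
B(w):=\int_{\CI}|Tk_w|^q\dd\nu\in[0,\infty],\qquad
s:=\begin{cases}\infty,&p\le q,\\ p/(p-q),&q<p.\end{cases}
\]
Norms $\|\cdot\|_{L^s}$ are taken with respect to $m$, and $\|\cdot\|_{L^\infty}$ means the supremum.

\begin{theorem}\label{thm:general}
Let $0<p,q<\infty$, and consider $T:F^p_\alpha(\HH)\to L^q(\nu)$.
\begin{enumerate}[\upshape(i)]
\item $\|T\|^q\approx\|B\|_{L^s}$. In particular, one side is finite if and only if the other is.
\item If $p\le q$, then $T$ is compact if and only if $B(w)\to0$ as $|w|\to\infty$.
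\item If $q<p$, then $T$ is compact if and only if it is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Define
\[
b(w):=\int_{\{z:\,w\in\Omega(z)\}}|Tk_w(z)|^q\dd\nu(z)\le B(w).
\]
Integrating Proposition~\ref{prop:point} against $\nu$ and using Tonelli's theorem, we obtain
\begin{equation}\label{eq:dom}
\int_{\CI}|Tf|^q\dd\nu\lesssim\int_{\CI}(f^*)^q\,b\dd m,\qquad f\in\SR .
\end{equation}

\smallskip\noindent\emph{The upper bound.}
The exponent $s'$ conjugate to $s$ satisfies $qs'=\max(p,q)$, so $\|(f^*)^q\|_{L^{s'}}\lesssim\|f\|_p^q$ by Lemma~\ref{lem:max}. H\"older's inequality in \eqref{eq:dom} gives $\|T\|^q\lesssim\|B\|_{L^s}$.

\smallskip\noindent\emph{The lower bound.}
Let $T$ be bounded. Since $\|k_w\|_p=1$, we have $B\le\|T\|^q$ everywhere, which settles the case $p\le q$. Let $q<p$. Apply \eqref{eq:dom} to $f=k_v$. By \eqref{eq:kernel}, $k_v^*(w)=k_0^*(w-v)$, and $k_0^*$ has Gaussian decay. So $B$ is dominated by the convolution of $b$ with a fixed integrable function, and Young's inequality gives $\|B\|_{L^s}\lesssim\|b\|_{L^s}$. It remains to estimate $b$.

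Fix $v\in\CI$, distinct points $w_1,\dots,w_n$ of the lattice $v+\mathbb Z+\mathbb ZI$, and numbers $c_j\ge0$. For $\varepsilon\in\{\pm1\}^n$ let $f_\varepsilon:=\sum_j\varepsilon_jc_jk_{w_j}$. Since $\sum_j\ee^{-\alpha|z-w_j|^2/4}\lesssim1$,
\[
\widetilde{f_\varepsilon}(z)^p
\lesssim\max_jc_j^p\,\ee^{-\frac{\alpha p}4|z-w_j|^2}
\le\sum_jc_j^p\,\ee^{-\frac{\alpha p}4|z-w_j|^2},
\qquad\text{so}\qquad
\|f_\varepsilon\|_p^p\lesssim\sum_jc_j^p .
\]
Changing the sign $\varepsilon_j$ moves $Tf_\varepsilon(z)$ by a distance $2|c_jTk_{w_j}(z)|$. Hence $|Tf_\varepsilon(z)|\ge|c_jTk_{w_j}(z)|$ for at least half of all $\varepsilon$. Writing $\mathbb E$ for the average over $\varepsilon$, we get
\[
\max_j|c_jTk_{w_j}(z)|^q\le2\,\mathbb E\,|Tf_\varepsilon(z)|^q .
\]
An open unit disk contains at most four lattice points, so $\Omega(z)$ contains at most $16$. Therefore
\[
\sum_jc_j^q\,b(w_j)
=\int_{\CI}\sum_{j:\,w_j\in\Omega(z)}|c_jTk_{w_j}(z)|^q\dd\nu(z)
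\le32\,\mathbb E\int_{\CI}|Tf_\varepsilon|^q\dd\nu
\lesssim\|T\|^q\Big(\sum_jc_j^p\Big)^{q/p}.
\]
Choose $c_j=b(w_j)^{s/p}$, which is finite. Then $c_j^qb(w_j)=c_j^p=b(w_j)^s$, and we obtain $\sum_jb(w_j)^s\lesssim\|T\|^{qs}$. This bound passes to the whole lattice. Integrating it over $v$ in a unit square gives $\|b\|_{L^s}\lesssim\|T\|^q$, which proves (i).

\smallskip\noindent\emph{Sufficiency for compactness.}
Assume that
\begin{equation}\label{eq:tail}
\|B\|_{L^s}<\infty,\qquad\lim_{R\to\infty}\|B\,\mathbf 1_{\{|w|>R\}}\|_{L^s}=0 .
\end{equation}
Let $(f_n)$ be bounded in $F^p_\alpha(\HH)$. By Lemma~\ref{lem:max}, Montel's theorem and Fatou's lemma, a subsequence converges locally uniformly on $\CI$ to some $f\in F^p_\alpha(\HH)$. For $g_n=f_n-f$, \eqref{eq:dom} and H\"older's inequality give
\[
\int_{\CI}|Tg_n|^q\dd\nu\lesssim
\sup_{|w|\le R}g_n^*(w)^q\int_{|w|\le R}B\dd m
+\|g_n\|_p^q\,\|B\,\mathbf 1_{\{|w|>R\}}\|_{L^s}.
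\]
Letting $n\to\infty$ along the subsequence and then $R\to\infty$, we see that $T$ is compact.

If $q<p$ and $T$ is bounded, then \eqref{eq:tail} holds by (i). This proves (iii).

If $p\le q$ and $B(w)\to0$, then \eqref{eq:tail} holds provided that $B$ is bounded. To check this, take $R>0$ with $B(w)\le1$ for $|w|\ge R$. The functions $w\mapsto\ee^{\alpha|w|^2/2}\ell_j(k_w)$ are antiholomorphic, so the $q$th powers of their moduli are subharmonic. Together with \eqref{eq:orth}, this gives, for $|w|\le R$,
\[
|Tk_w(z)|^q\lesssim\ee^{\frac92\alpha qR^2}\int_0^{2\pi}|Tk_{w+2R\ee^{I\theta}}(z)|^q\dd\theta .
\]
Since $|w+2R\ee^{I\theta}|\ge R$, integration against $\nu$ yields $B(w)\lesssim\ee^{\frac92\alpha qR^2}$.

\smallskip\noindent\emph{Necessity for compactness.}
Let $T$ be compact and $|w_n|\to\infty$. By \eqref{eq:W},
\[
|Tk_{w_n}(z)|\le M_{|z|}(u)\exp\Big(\alpha M_{|z|}(\psi)|w_n|-\frac\alpha2|w_n|^2\Big)\longrightarrow0
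\]
for every $z$. The sequence $(Tk_{w_n})$ is relatively compact in $L^q(\nu)$, and $0$ is its only possible limit point. Thus $B(w_n)\to0$, which completes (ii).
\end{proof}

\subsection{Growth of the eigenvalues}

\begin{proposition}\label{prop:eig}
If $\mathcal B_{\psi,I}$ is bounded, there is a constant $C$, depending on $\psi$, such that $|\lambda|^2\le|z|^2+C$ for every $z\in\CI$ and every eigenvalue $\lambda$ of $\Psi(z)$.
\end{proposition}

\begin{proof}
Take $u=1$, so that $\psi^{\star n}(z)=x_n(z)+Jy_n(z)$. Then
\[
\Psi(z)^n=\begin{pmatrix}x_n(z)&\overline{y_n(z)}\\[2pt]-y_n(\bar z)&\overline{x_n(\bar z)}\end{pmatrix}.
\]
Indeed, this holds for $n=0,1$, and both sides satisfy the recurrence with coefficients $\tau(z),\delta(z)$. For the left side this is the Cayley--Hamilton theorem. For the right side it follows from \eqref{eq:xy} and $\tau^\#=\tau$, $\delta^\#=\delta$.

Multiply by the Taylor coefficients of $k_w$, whose conjugates are those of $k_{\bar w}$, and sum over $n$. By \eqref{eq:orth}, each entry of the matrix $k_w(\Psi(z))$ has modulus at most $|(k_{w'}\bullet\psi)(z')|$ for some $w'\in\{w,\bar w\}$ and $z'\in\{z,\bar z\}$. The hypothesis says that the functions $k_w\bullet\psi$ are uniformly bounded in $F^q_\alpha(\HH)$. By Lemma~\ref{lem:max}, the entries are therefore at most $C_1\ee^{\alpha|z|^2/2}$ in modulus, with $C_1$ independent of $z$ and $w$. Since $k_w(\lambda)$ is an eigenvalue of $k_w(\Psi(z))$, the choice $w=\lambda$ gives $\ee^{\alpha|\lambda|^2/2}\le2C_1\ee^{\alpha|z|^2/2}$.
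\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Apply Theorem~\ref{thm:general} with $u=1$ and $\mathrm d\nu=\ee^{-\alpha q|z|^2/2}\dd m$. Then $B=\mathcal B_{\psi,I}$. Up to a constant factor in the norm, $F^q_\alpha(\HH)$ is the closed subspace of $L^q(\nu)$ formed by the restrictions of slice regular functions. So boundedness and compactness of $C_\psi^\bullet$ mean the same for the two targets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Under the $L^{p/(p-q)}$ hypothesis, $C_\psi^\bullet$ is bounded by Theorem~\ref{thm:B}. So $\mathcal B_{\psi,I}$ is bounded in either case, and Proposition~\ref{prop:eig} applies. As $\tau$ is the sum of the eigenvalues and $\Delta$ is the square of their difference,
\[
|\tau(z)|^2\le4(|z|^2+C),\qquad|\Delta(z)|\le4(|z|^2+C).
\]
By Liouville's theorem, $\tau$ and $\Delta$ are polynomials of degrees at most one and two. Their coefficients are real. For $x\in\mathbb R$ we have
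\[
\Delta(x)=4(\operatorname{Re}\psi(x))^2-4|\psi(x)|^2\le-4|Q(x)|^2 .
\]
Since $Q\not\equiv0$, the polynomial $\Delta$ is nonpositive on $\mathbb R$ and not identically zero. Hence either $d_2<0$ or $\Delta$ is a negative constant. This proves (i) and (ii).

If $d_2<0$, then for $R$ large the principal square root defines a holomorphic function
\[
\rho(z):=I\sqrt{|d_2|}\;z\Big(1+\frac{d_1}{d_2z}+\frac{d_0}{d_2z^2}\Big)^{1/2},\qquad|z|>R,
\]
with $\rho^2=\Delta$. Its Laurent expansion gives the asymptotics in (iii) on the region $\{|z|>R\}\setminus(0,\infty)$, with $a_\pm=\frac12(t_1\pm I\sqrt{|d_2|})$. These numbers are nonzero and conjugate to each other, and $|a_\pm|\le1$ by Proposition~\ref{prop:eig}.

Finally, a zero-free polynomial is constant. In that case the eigenvalues are $\frac12(t_1z+t_0\pm I\sqrt{|d_0|})$, and $|t_1/2|\le1$ by Proposition~\ref{prop:eig}. This proves (iv).
\end{proof}

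\section{Applications to Weighted Composition and Volterra-Type Operators}\label{sec:app}

The criteria in \cite[Section~4]{LLZ} correspond to two further choices of $u$ and $\nu$.

\subsection{Weighted composition operators}

\begin{theorem}
Let $u,\psi\in\SR$. Theorems~\ref{thm:A} and~\ref{thm:B}, including the norm estimates, hold for $W_{(u,\psi)}$ with $\mathcal B_{\psi,I}$ replaced by
\[
w\longmapsto\int_{\CI}\big|\big(u\star(k_w\bullet\psi)\big)(z)\big|^q\,\ee^{-\frac{\alpha q}2|z|^2}\dd m(z).
\]
\end{theorem}

\begin{proof}
This is Theorem~\ref{thm:general} with $\mathrm d\nu=\ee^{-\alpha q|z|^2/2}\dd m$.
\end{proof}

\subsection{Products of Volterra-type integral and composition operators}

For $g,\psi,f\in\SR$, let $V_{(g,\psi)}f$ be the slice regular function that vanishes at $0$ and has slice derivative $g'\star(f\bullet\psi)$. We use the Littlewood--Paley formula of Constantin \cite[Proposition~1]{Con}: for $0<q<\infty$ and every entire $H:\CI\to\CI$,
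\begin{equation}\label{eq:LP}
\int_{\CI}|H(z)|^q\ee^{-\frac{\alpha q}2|z|^2}\dd m(z)
\approx|H(0)|^q+\int_{\CI}|H'(z)|^q\,\frac{\ee^{-\frac{\alpha q}2|z|^2}}{(1+|z|)^q}\dd m(z).
\end{equation}

\begin{theorem}
Let $g,\psi\in\SR$. Theorems~\ref{thm:A} and~\ref{thm:B}, including the norm estimates, hold for $V_{(g,\psi)}$ with $\mathcal B_{\psi,I}$ replaced by
\[
w\longmapsto\int_{\CI}\big|\big(g'\star(k_w\bullet\psi)\big)(z)\big|^q\,\frac{\ee^{-\frac{\alpha q}2|z|^2}}{(1+|z|)^q}\dd m(z).
\]
\end{theorem}

\begin{proof}
Take $u=g'$ and $\mathrm d\nu=(1+|z|)^{-q}\ee^{-\alpha q|z|^2/2}\dd m$. Applying \eqref{eq:LP} to both splitting components gives $\|V_{(g,\psi)}f\|_q\approx\|W_{(g',\psi)}f\|_{L^q(\nu)}$. The two operators thus have comparable norms. Since both targets are complete, one is compact exactly when the other is. Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{thebibliography}{99}\small

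\bibitem{ACSS} D. Alpay, F. Colombo, I. Sabadini and G. Salomon, \emph{The Fock space in the slice hyperholomorphic setting}, in: Hypercomplex Analysis: New Perspectives and Applications, Birkh\"auser/Springer, Cham, 2014, 43--59.

\bibitem{CMS} B. J. Carswell, B. D. MacCluer and A. Schuster, \emph{Composition operators on the Fock space}, Acta Sci. Math. (Szeged) \textbf{69} (2003), 871--887.

\bibitem{CCKT} H. R. Cho, B. R. Choe, H. Koo and P. T. Tien, \emph{The rigidity phenomenon for weighted composition operators on the Fock spaces}, arXiv:2611.26206 (2026).

\bibitem{CCKY} B. R. Choe, K. Choi, H. Koo and J. Yang, \emph{Difference of weighted composition operators}, J. Funct. Anal. \textbf{278} (2020), 108401.

\bibitem{Con} O. Constantin, \emph{A Volterra-type integration operator on Fock spaces}, Proc. Amer. Math. Soc. \textbf{140} (2012), 4247--4257.

\bibitem{GSS} G. Gentili, C. Stoppato and D. C. Struppa, \emph{Regular Functions of a Quaternionic Variable}, Springer, Heidelberg, 2013.

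\bibitem{LL} P. Lian and Y. Liang, \emph{Weighted composition operator on quaternionic Fock space}, Banach J. Math. Anal. \textbf{15} (2021), Paper No. 7.

\bibitem{LLYZ} Z. Lin, Y. Lu, R. Yang and C. Zu, \emph{Finite sums of weighted composition operators on the Fock space}, arXiv:2611.19948 (2026).

\bibitem{LLZ} Z. Lin, Y. Lu and C. Zu, \emph{Slice regular composition operators on quaternionic Fock spaces via matrix realization}, arXiv:2606.06182 (2026).

\bibitem{Lue} D. H. Luecking, \emph{Embedding theorems for spaces of analytic functions via Khinchine's inequality}, Michigan Math. J. \textbf{40} (1993), 333--358.

\bibitem{Moor} J. Moorhouse, \emph{Compact differences of composition operators}, J. Funct. Anal. \textbf{219} (2005), 70--92.

\bibitem{RW} G. Ren and X. Wang, \emph{Slice regular composition operators}, Complex Var. Elliptic Equ. \textbf{61} (2016), 682--711.

\bibitem{TK} P. T. Tien and L. H. Khoi, \emph{Differences of weighted composition operators between the Fock spaces}, Monatsh. Math. \textbf{188} (2019), 183--193.

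\bibitem{Ueki} S.-I. Ueki, \emph{Weighted composition operator on the Fock space}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1405--1410.

\bibitem{Yang} Z. Yang, \emph{The difference of weighted composition operators on Fock spaces}, Monatsh. Math. \textbf{205} (2024), 667--680.

\bibitem{Zhu} K. Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, New York, 2012.

\end{thebibliography}

\end{document}
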